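\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\GG{\mathcal{G}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\e{\eta}
\newcommand\ee{\boldsymbol{\eta}}
\newcommand\al{\alpha}
\newcommand\ep{\varepsilon}
\newcommand\tw{\widetilde w}
\newcommand\la{\lessapprox}
\newcommand\Afour{\mathbf{A}_4}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand\rho{\varrho}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A secondary term in Manin's conjecture]{A secondary term in Manin's conjecture for a quartic del Pezzo surface with $\Afour$ singularity}
\author{Claude}
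\date{Autonomous unpublished manuscript}

\begin{abstract}
We count rational points on the split quartic del Pezzo surface of type $\Afour$ with an explicit power saving, and find a positive secondary term of order $B^{11/13}$. The exponent in the error term of Manin's conjecture is at least $11/13$, with equality if $\zeta(s)\ne0$ for $\RE s>8/13$. The height zeta function has the natural boundary $\RE s=7/9$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Manin's conjecture \cite{fmt} predicts the leading term in the number of rational points of bounded height on a del Pezzo surface, but says nothing about the true size of the remainder. We study this question for the surface $S\subset\PP^4$ given by
\[
x_0x_1-x_2x_3=x_0x_4+x_1x_2+x_3^2=0,
\]
which has one singular point, of type $\Afour$, and three lines. Write $U=S\cap\{x_3\ne0\}$ for the complement of the lines and $H$ for the standard height on $\PP^4(\QQ)$, and put
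\[
N_{U,H}(B):=\#\{x\in U(\QQ)\mid H(x)\le B\},\qquad Z_{U,H}(s):=\sum_{x\in U(\QQ)}H(x)^{-s}.
\]
Browning and Derenthal \cite{bd} proved that
\[
N_{U,H}(B)=c_{S,H}B(\log B)^5+O\big(B(\log B)^{5-2/7}\big),
\]
where $c_{S,H}$ is Peyre's constant \cite{peyre}. Let $\Theta\in[1/2,1]$ be the supremum of the real parts of the zeros of $\zeta(s)$. Our main result is the following.

\begin{theorem}\label{t1}
There are a polynomial $P$ of degree $5$, with leading coefficient $c_{S,H}$, and constants $\kappa,\delta>0$ such that
\begin{equation}\label{eq:main}
N_{U,H}(B)=BP(\log B)+\kappa B^{11/13}+O_\ep\big(B^{11/13-\delta}+B^{(7+\Theta)/9+\ep}\big)
\end{equation}
for $B\ge1$ and $\ep>0$. The constant $\kappa$ is given by \eqref{eq:kappa}. Whatever the value of $\Theta$, we have
\begin{equation}\label{eq:lower}
\limsup_{B\to\infty}\frac{N_{U,H}(B)-BP(\log B)}{B^{11/13}}\ge\kappa.
\end{equation}
\end{theorem}

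Thus $N_{U,H}(B)-BP(\log B)$ is $O(B^{8/9+\ep})$, by the trivial bound $\Theta\le1$. The bound $\Theta\le7/8$ in the recent preprint \cite{oai}, which our proofs do not use, improves this to $O(B^{7/8+\ep})$. If $\Theta<8/13$, and in particular under the Riemann hypothesis, then
\[
N_{U,H}(B)-BP(\log B)\sim\kappa B^{11/13}.
\]
We also determine, unconditionally, how far the height zeta function can be continued.

\begin{theorem}\label{t2}
The function $Z_{U,H}(s)$ continues meromorphically to $\RE s>7/9$, and the line $\RE s=7/9$ is its natural boundary.
\end{theorem}

The last term in \eqref{eq:main} comes from a factor $\zeta(9s-7)^{-1}$. We do not prove that it is necessary, since we cannot rule out an accidental cancellation of poles. Nor do we compute $\delta$, which comes from a divisor problem and is very small.

For the same surface over an imaginary quadratic field, Derenthal and Frei \cite{df} obtained the error term $O(B(\log B)^4\log\log B)$. The closest precedents for our theorems concern other surfaces. For the $\mathbf D_5$ quartic, la Bret\`eche and Browning \cite{bb} obtained the error term $O(B^{11/12+\ep})$ and a meromorphic continuation to $\RE s>5/6$. For the toric cubic $x_0^3=x_1x_2x_3$, la Bret\`eche and Swinnerton-Dyer \cite{bsd} found a secondary term of order $B^{9/11}$ and a natural boundary, under hypotheses on the zeros of $\zeta(s)$.

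We start from the universal torsor of \cite{bd}, with equation
\begin{equation}\label{eq:ut}
\e_5\al_1+\e_1\al_2^2+\e_3\e_4^2\e_6^3\e_7=0.
\end{equation}
The first step replaces the sum over $\al_2$ by an integral, and uses Gauss sums to evaluate the total error. In the second step we separate $\e_1,\dots,\e_7$ by a Mellin integral and by quadratic characters. This combination of additive and multiplicative analysis is in the spirit of Tanimoto and Tschinkel \cite{tt}. Two residues appear, which correspond to the two simplices whose volumes are subtracted in \cite{bd}. The subtracted one is responsible both for the secondary term and for the natural boundary.

The other residue leads to a divisor problem with weights $(1,2,2,3,3,4)$, in which we must save more than $B^{2/13}$. Mean value estimates achieve this outside a single configuration of the variables, where they save exactly $B^{2/13}$. There we use a Farey dissection, as in the method of Bombieri and Iwaniec \cite{bi}, and show that the pieces are almost orthogonal. Correlations under fractional linear maps play a similar role in \cite{fkm}, and the idea of finding further cancellation in the off-diagonal terms is familiar from Kolesnik's work \cite{kol}.

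Throughout, $s=\sigma+it$ and $e(x)=e^{2\pi ix}$. The small number $\ep>0$ may change from line to line.

\section{Calculation of the constants}\label{s:const}

We begin with the functions from which the main terms arise. Put
\[
h(x,y):=\max\{1,|x|,|y|,|xy|,|y(x^2+y)|\},
\]
\[
V_\pm(s,y):=\int_\RR h(x,\pm y)^{-s}\dd x,\qquad \Omega_\pm(s,z):=\int_0^\infty V_\pm(s,y)y^{z-1}\dd y,
\]
and $\Omega:=\Omega_++\Omega_-$. To $(s,z)$ we attach the numbers
\[
(z_1,\dots,z_7):=(2s-z,\ 4s-1-2z,\ 3s-1-z,\ 2s-1,\ 3s-2z,\ s-1+z,\ z).
\]
We shall see in Lemma \ref{l:real} that $\Omega_\pm$ converges absolutely if all $\RE z_i>0$.

Let $\Gamma$ be the tree on $\{1,\dots,7\}$ with edges $12,25,23,34,46,67$, and let $d_i$ be the degree of $i$. This is the intersection graph of the negative curves on the minimal desingularisation of $S$. With $Y_i=X_i/(1-X_i)$, define the polynomial
\begin{equation}\label{eq:G}
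G(x;\mathbf X):=\Big(1+\sum_i\big(1-(d_i-1)x\big)Y_i+(1-x)\sum_{ij\text{ edge}}Y_iY_j\Big)\prod_i(1-X_i).
\end{equation}
Write $X_I=\prod_{i\in I}X_i$, and let $c(I)$ be the number of components of the subgraph induced on $I$. This is the number of its vertices minus the number of its edges, so that
\[
G(0;\mathbf X)=\sum_I(-1)^{|I|}(1-c(I))X_I.
\]
The other monomials of $G$ have the form $xX_I$ with $I\neq\emptyset$. Hence
\[
\GG(s,z):=\prod_pG(p^{-1};p^{-z_1},\dots,p^{-z_7})
\]
converges absolutely provided that
\begin{equation}\label{eq:conv}
\RE z_i>0\ \text{ for all $i$},\qquad \RE(z_i+z_j)>1\ \text{ for non-adjacent $i\ne j$}.
\end{equation}
For $j\in\{3,6,7\}$ let
\[
Z_j(s):=\Omega(s,z)\GG(s,z)\prod_{i\ne j}\zeta(z_i),
\]
where $z$ is determined by $z_j=1$. Then $z_i=1+m_i(s-1)$, with
\begin{equation}\label{eq:table}
\begin{array}{c|c|l}
j&z&(m_1,\dots,m_7)\\\hline
7&1&(2,4,3,2,3,1,0)\\
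6&2-s&(3,6,4,2,5,0,-1)\\
3&3s-2&(-1,-2,0,2,-3,4,3).
\end{array}
\end{equation}

\begin{lemma}\label{l:factor}
Let $5/6<\sigma<5/4$. Then $\GG(s,1)$ converges absolutely, and
\[
\GG(s,2-s)=\frac{\zeta(13s-10)}{\zeta(9s-7)\zeta(8s-6)^2\zeta(7s-5)^2}\,\mathcal H(s),
\]
where $\mathcal H$ is an absolutely convergent Euler product with $\mathcal H(11/13)>0$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:conv}. For $z=2-s$ and $\sigma=5/6$ we have $6\RE(z_1,\dots,z_7)=(3,0,2,4,1,6,7)$. The terms of $G-1$ of modulus greater than $1/p$ are then
\[
-X_3X_5-X_1X_5-X_2X_4-X_1X_3-X_4X_5+X_2X_4X_5,
\]
and these give the stated zeta factors. All other monomials, and all products of two of the displayed ones, have modulus at most $p^{-1}$ at $\sigma=5/6$ and at most $p^{-3/2}$ at $\sigma=5/4$. Their exponents are linear in $\sigma$, so $\mathcal H$ converges absolutely in between. At $s=11/13$ we have $0<X_i<1$, and every local factor is positive by \eqref{eq:G}.
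\end{proof}

The leading coefficient of $P$ will be $\lim_{s\to1}(s-1)^6(Z_7(s)+Z_6(s))/5!$. By \eqref{eq:G} and \eqref{eq:table} this equals
\[
\frac1{5!}\Big(\frac1{144}-\frac1{720}\Big)\iint_{\RR^2}\frac{\dd x\dd y}{h(x,y)}\ \prod_p\Big(1-\frac1p\Big)^6\Big(1+\frac6p+\frac1{p^2}\Big).
\]
The rational factor is $1/21600$ and the integral is the real density, in agreement with the value of $c_{S,H}$ in \cite{bd}. We define $\kappa$ to be the residue of $Z_6(s)/s$ at $11/13$, so that
\begin{equation}\label{eq:kappa}
\kappa=\frac{\Omega(\frac{11}{13},\frac{15}{13})\mathcal H(\frac{11}{13})}{11}\cdot
\frac{\zeta(\frac1{13})\zeta(\frac3{13})\zeta(\frac5{13})\zeta(\frac7{13})\zeta(\frac9{13})\zeta(\frac{15}{13})}{\zeta(\frac8{13})\zeta(\frac{10}{13})^2\zeta(\frac{12}{13})^2}.
\end{equation}
Since $\zeta$ is negative on $(0,1)$, we have $\kappa>0$.

\section{Arithmetic functions}

\subsection{Euler products}
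We continue the products $\GG$ by the method of Estermann \cite{est} and Dahlquist \cite{dah}.

\begin{lemma}\label{l:euler}
The functions $\GG(s,1)$ and $\GG(s,3s-2)$ continue meromorphically to $3/4<\sigma<5/4$. The function $\GG(s,2-s)$ continues meromorphically to $7/9<\sigma<5/4$, and its zeros accumulate at every point of the line $\sigma=7/9$.
\end{lemma}

\begin{proof}
In each case the local factor is $\Phi(p^{-1},p^{1-s})$, where $\Phi(x,u)-1$ is an integral combination of finitely many monomials $x^nu^k$ with $n\ge2$. All of them satisfy $n+k(\sigma-1)>0$ in the stated strip. In the first two cases this holds because $\RE z_i>0$. In the third case, at $\sigma=7/9$ we have
\[
9\RE(z_1,\dots,z_7)=(3,-3,1,5,-1,9,11).
\]
The only disconnected sets on which these entries sum to less than $2$ are $\{3,5\}$ and $\{2,4,5\}$, with sums $0$ and $1$. The monomials $xX_I$ are at most $p^{-5/9}$ in modulus. This proves the claim, and shows that in the third case
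\begin{equation}\label{eq:local}
\Phi(p^{-1},p^{1-s})=1-p^{7-9s}+p^{10-13s}+O(p^{-2/9})
\end{equation}
for $\sigma=7/9+O(1/\log p)$.

Let $N$ be large. By induction on $n$ there are integers $b_{n,k}$, supported on the semigroup generated by the exponents of $\Phi-1$, such that
\[
\Phi(x,u)\prod_{n\le N}\prod_k(1-x^nu^k)^{b_{n,k}}\equiv1\pmod{x^{N+1}}.
\]
Suppose that $n+k(\sigma-1)>n/N$ for all monomials of $\Phi-1$. At $(x,u)=(\lambda/p,p^{1-s})$ the left side is holomorphic and $O_N(1)$ for $|\lambda|\le p^{1/N}/2$. By Schwarz's lemma its value at $\lambda=1$ is $1+O_N(p^{-1-1/N})$ for large $p$. Therefore
\begin{equation}\label{eq:cyc}
\prod_p\Phi(p^{-1},p^{1-s})=\Pi_N(s)\prod_{n\le N}\prod_k\zeta(n+k(s-1))^{b_{n,k}},
\end{equation}
where $\Pi_N$ is holomorphic in this range and vanishes wherever a local factor does. Letting $N\to\infty$ gives the continuations.

Now take $z=2-s$ and fix a real $t_0\ne0$. For a large prime $p$, choose $j\equiv1\pmod9$ nearest to $9t_0\log p/(2\pi)$, and write $9s-7=(2\pi ij+\xi)/\log p$. For $|\xi|\le1$, the expression \eqref{eq:local} is
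\[
\xi+e(-4/9)p^{-1/9}+O(|\xi|^2+p^{-2/9}).
\]
Since $\cos(8\pi/9)<0$, Rouch\'e's theorem gives a zero $s_p$ with $\RE s_p>7/9+p^{-1/8}$, and $s_p\to7/9+it_0$.

If $c=c(t_0)>0$ is small and $R$ is large, the $s_p$ with $R\le p\le e^cR$ are distinct. Indeed, for $|v-\log p|\le c$ the derivative of $v\mapsto\Phi(e^{-v},e^{v(1-s_p)})$ is $9it_0(1+O(c|t_0|)+o(1))$, so this function vanishes only at $v=\log p$. We thus have $\gg R/\log R$ points, to all of which \eqref{eq:cyc} applies with some $N\ll R^{1/8}$. There are $O(N^2)$ zeta factors, each with $O(N\log N)$ zeros and poles in $|s|\le|t_0|+2$. Since $N^3\log N=o(R/\log R)$, one of the $s_p$ is a zero of $\GG(s,2-s)$. Finally, the set of accumulation points is closed, which deals with $t_0=0$.
\end{proof}

\subsection{Weights and mean values}
Fix a smooth non-increasing function $w_0$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The \emph{weight with parameter} $T\ge1$ is $w(u)=w_0(T(u-1))$. Its Mellin transform satisfies $s\tw(s)=-\int w'(u)u^s\dd u$. In vertical strips we therefore have
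\begin{equation}\label{eq:w}
s\tw(s)=1+O(|s|/T),\qquad \partial_t^j\big(s\tw(s)\big)\ll_{j,A}T^{-j}(1+|t|/T)^{-A}.
\end{equation}
The indicator function of $u\le1$ lies between $w((1+1/T)u)$ and $w(u)$.

We use the convexity bound for $\zeta$, and the estimates
\begin{align}
\int_1^T|\zeta(\sigma+it)|^4\dd t&\ll T^{1+4\max\{0,1/2-\sigma\}+\ep}&&(\sigma\ge0),\label{eq:m4}\\
\int_1^T|\zeta(\sigma+it)|^8\dd t&\ll T^{1+\ep}&&(\sigma\ge5/8),\label{eq:m8}\\
\zeta(\sigma+it)^{\pm1}&\ll|t|^\ep&&(\sigma\ge\sigma_0>\Theta,\ |t|\ge1).\label{eq:lind}
\end{align}
For these see \cite[Chapter 7]{tit}, \cite[Theorem 8.4]{ivic} and the argument of \cite[\S14.2]{tit}, respectively. For sums over the non-trivial primitive real characters of conductor at most $Q$, we have
\begin{align}
\sum_\chi|L(\sigma+it,\chi)|^4&\ll Q^{1+4\max\{0,1/2-\sigma\}+\ep}(1+|t|)^{2-2\sigma+\ep}\quad(0<\sigma\le1),\label{eq:hb}\\
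\sum_\chi\int_{-T}^T|L(\tfrac12+it,\chi)|^2\dd t&\ll(QT)^{1+\ep}.\label{eq:jut}
\end{align}
The first follows from Heath-Brown \cite[Theorem 2]{hb} and the functional equation, and the second is due to Jutila \cite{jut}.

We also need two spacing results, due to Fouvry and Iwaniec \cite[Lemma 1]{fi} and to Robert and Sargos \cite[Theorem 2]{rs}. Let $\al\beta\ne0$ be fixed, with $\beta\ne1$ in \eqref{eq:rs}. Counting positive integers $m_i\asymp M$ and $n_i\asymp N$, we have
\begin{align}
\#\{|(m_1/m_2)^\al-(n_1/n_2)^\beta|\le\Delta\}&\ll(MN)^{1+\ep}+\Delta M^2N^2,\label{eq:fi}\\
\#\{|n_1^\beta+n_2^\beta-n_3^\beta-n_4^\beta|\le\Delta N^\beta\}&\ll N^{2+\ep}+\Delta N^{4+\ep}.\label{eq:rs}
\end{align}

\subsection{An exponential sum}
In this subsection and the next, we let $T\to\infty$ along a sequence and write $A\la A'$ for $|A|\le T^{o(1)}A'$. A function is called \emph{flat} if it is smooth, supported in a fixed compact subset of $(0,\infty)^d$, and each of its derivatives is $\la1$.

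\begin{lemma}\label{l:farey}
Let $M,N=T^{1/2+o(1)}$ and $L,L'=T^{1/4+o(1)}$. Let $V_1,V_2,V_3$ be flat, let $\beta_v\la1$, and put
\[
f(\theta):=T^{-1/4}\sum_{v\asymp L'}\sum_l\beta_vV_1(l/L)e(t_{v,l}\theta^{3/7}),
\]
where $t_{v,l}=Cv^{-2/7}l^{4/7}$, with $C>0$ such that $t_{v,l}=T^{1+o(1)}$. Then, for an absolute constant $\delta_0>0$,
\[
\sum_{m,n}V_2(m/M)V_3(n/N)f(m/n)\la T^{1-\delta_0}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:fi}, the number of pairs of frequencies $t_{v,l}$ at distance $\la T^{1/2}$ is $\la T^{1/2}$. So on any interval $\mathcal I$ of length at least $T^{-1/2}$, on which $\theta=T^{o(1)}$, we have
\begin{equation}\label{eq:short}
\int_{\mathcal I}\big(|f|^2+T^{-2}|f'|^2\big)\dd\theta\la|\mathcal I|.
\end{equation}
Next, let $1\le R\le T$ and let $\mathcal B\subset[0,T^{o(1)}]$ be a union of intervals of length at least $R^{-2}$. For smooth $F$, with norms taken in $L^2(\mathcal B)$, we have
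\begin{equation}\label{eq:ls}
\sum_{n\le R}\ \sum_{m:\,m/n\in\mathcal B}|F(m/n)|\la R^2\|F\|+R\|F\|^{1/2}\|F'\|^{1/2}.
\end{equation}
Indeed, there are $\la(R/g)^2$ pairs with $\gcd(m,n)=g$. Their ratios are $R^{-2}$-spaced, so the sum of $|F|^2$ over them is $\ll R^2\|F\|^2+\|F\|\|F'\|$ by Gallagher's inequality. Now apply Cauchy's inequality and sum over $g$.

Put $K=T^{2\delta_0}$ and $Q=K^{100}$, where $\delta_0$ is small. Cover the range of $m/n$ by $\la Q^2$ arcs $[a/q,a'/q')$ between consecutive Farey fractions of order $Q$. Each has length $1/(qq')$, and $q+q'>Q$. Hence the arcs with $\min\{q,q'\}<Q/K$ have total length $\la1/K$. By \eqref{eq:short} and \eqref{eq:ls} they contribute $\la TK^{-1/2}$, which is acceptable.

Parametrise each remaining arc by
\[
\gamma(\xi)=\frac{a(1-\xi)+a'\xi}{\ell(\xi)},\qquad \ell(\xi)=q(1-\xi)+q'\xi\qquad(0\le\xi<1).
\]
Then $Q/K\le\ell\le Q$ and $\gamma'=\ell^{-2}$. The pairs $(m,n)$ belonging to the arc are $(n_0-m_0)(a,q)+m_0(a',q')$, for integers $0\le m_0<n_0$. With $\xi=m_0/n_0$ we have $m/n=\gamma(\xi)$ and $n=n_0\ell(\xi)$. We may therefore assume that $n_0\le R$, where $R=T^{1/2+o(1)}K/Q$ does not depend on the arc.

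Mellin inversion replaces $V_2V_3$ by $m^{iu_1}n^{iu_2}$ with $|u_1|,|u_2|\le K$. This is $n_0^{i(u_1+u_2)}\omega_\gamma(\xi)$, where $|\omega_\gamma|=1$ and $\omega_\gamma'\la K^2$. It remains to bound the left side of \eqref{eq:ls} for $\mathcal B=[0,1)$ and
\[
F=\sum_\gamma f_\gamma,\qquad f_\gamma(\xi):=\omega_\gamma(\xi)f(\gamma(\xi)).
\]
By \eqref{eq:short} we have $\|f_\gamma\|\la K$ and $\|f_\gamma'\|\la TK^2Q^{-2}$, whence $\|F'\|\la TK^2$. We shall prove that
\begin{equation}\label{eq:orth}
\|F\|^2\la Q^4K^{-10}.
\end{equation}
Then \eqref{eq:ls} gives $\la TK^{-3}+TK^{-1/2}$, as required.

We mark the data of a second arc by a tilde. The pair $(\tilde q,\tilde q')$ determines that arc modulo $1$. So there are $\la Q^4K^{-12}$ pairs of arcs with $|q'/q-\tilde q'/\tilde q|\le K^{-12}$, and their contribution to \eqref{eq:orth} is acceptable. For the other pairs it suffices to show that
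\begin{equation}\label{eq:corr}
\langle f_\gamma,f_{\tilde\gamma}\rangle\ll Q^{O(1)}T^{-1/120},
\end{equation}
with an absolute exponent, since $\delta_0$ can then be taken small enough.

Let $\phi=\gamma^{3/7}$, and put
\[
\lambda:=\log(\tilde\phi'/\phi')=2\log(\ell/\tilde\ell)+\tfrac47\log(\gamma/\tilde\gamma).
\]
For $j\ge1$ we have $\lambda^{(j)}\ll K^j$ and $\phi^{(j)}\la K^{j+1}Q^{-2}$. Moreover
\[
|\lambda'|=\frac{2|q'\tilde q-q\tilde q'|}{\ell\tilde\ell}+O(K^3Q^{-2})\ge K^{-14}.
\]
Change the variable to $x=\phi(\xi)$ and put $g=\tilde\phi\circ\phi^{-1}$, so that $g'=e^\lambda$. Then $1/g''$ and the first four derivatives of $g$ are $\ll Q^{O(1)}$. Partial integration removes $\omega_\gamma\overline{\omega_{\tilde\gamma}}$ and the Jacobian, at a cost $Q^{O(1)}$. We are left with the integrals
\[
\int_{x_1}^{x_2}e\big(tx-\tilde tg(x)\big)\dd x\qquad(t=t_{v,l},\ \tilde t=t_{\tilde v,\tilde l}),
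\]
over an interval independent of $t,\tilde t$. Fix $v,\tilde v,\tilde l$. By \cite[Lemmas 3.1, 3.2 and 3.4]{gk}, the integral is
\[
\frac{e(\Psi(l)\pm1/8)}{|\tilde tg''(x_*)|^{1/2}}+O\Big(Q^{O(1)}\Big(\frac1T+\sum_{j=1,2}\min\Big\{\frac1{T^{1/2}},\frac1{|t-\tilde tg'(x_j)|}\Big\}\Big)\Big).
\]
Here $x_*=\phi(\lambda^{-1}(\log(t/\tilde t)))$ and $\Psi(l)=tx_*-\tilde tg(x_*)$. The main term is present only for the interval of $l$ on which $x_*$ exists and lies in $[x_1,x_2]$. The values of $t$ are $T^{3/4+o(1)}$-spaced, so the errors sum over $l$ to $\ll Q^{O(1)}T^{-1/2}$.

The $j$th derivative of $\lambda^{-1}$ is $\ll K^{14(2j-1)+2j-2}$. Hence the first four derivatives of $x_*$ with respect to $\log t$ are $O(K^{-90})$. Since $\Psi'(l)=x_*\,\mathrm dt/\mathrm dl$, it follows that
\[
\Psi^{(5)}(l)=\big(\phi(0)+O(K^{-90})\big)\frac{\mathrm d^5t}{\mathrm dl^5}.
\]
Thus $|\Psi^{(5)}|\asymp\mu$ for some $\mu=T^{-1/4+o(1)}$. By van der Corput's fifth derivative test \cite[Theorem 5.13]{tit}, the sum of $e(\Psi(l))$ over any subinterval is
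\[
\ll L\mu^{1/30}+L^{7/8}\mu^{-1/30}\la T^{1/4-1/120}.
\]
By partial summation the main terms sum over $l$ to $\ll Q^{O(1)}T^{-1/4-1/120}$. There are $\la T^{3/4}$ triples $(v,\tilde v,\tilde l)$, and the normalising factor is $T^{-1/2}$. This proves \eqref{eq:corr}.
\end{proof}

\subsection{A divisor problem}
Let $(k_1,\dots,k_6)=(1,2,2,3,3,4)$, and define $a(n)\ge0$ by
\[
\mathcal Z(s):=\prod_{i=1}^6\zeta(1+k_i(s-1))=\sum_{n\ge1}a(n)n^{-s}.
\]
This is the product of zeta functions in $Z_7(s)$.

\begin{lemma}\label{l:div}
For $X>0$ we have
\[
\sum_{n\le X}a(n)=\Res_{s=1}\frac{\mathcal Z(s)X^s}s+O(X^{6/7+\ep}).
\]
If $\Theta\le5/7$, the error term is $O(X^{11/13-\delta})$ for some $\delta\in(0,1/78)$.
\end{lemma}

\begin{proof}
We may assume that $X$ is large. Smoothing with parameter $T_0$ costs $O(X(\log X)^5/T_0)$, and leaves the integral of $\mathcal Z(s)\tw(s)X^s$ along $\sigma=5/6$. On that line the arguments of the zeta functions have real parts $\frac56,\frac23,\frac23,\frac12,\frac12,\frac13$. Apply the functional equation to the last, and then use H\"older's inequality with \eqref{eq:m4} and \eqref{eq:m8}. This shows that $|t|\le T$ contributes $O(X^{5/6}T^{1/6+\ep})$. The first claim follows with $T_0=X^{1/7}$.

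Suppose that $\Theta\le5/7$ and that the second claim fails. Then the error is at least $X^{11/13-o(1)}$ along a sequence $X\to\infty$. After changing $X$ slightly, the same is true of the integral, for a suitable $T_0=X^{2/13+o(1)}$. The range $|t|\le X^{1/26}$ can be discarded.

We split the remaining range into smooth dyadic pieces, and may assume by symmetry that $t\asymp T$ is positive. Each zeta function is then its Dirichlet series smoothly truncated at $T^2$, with negligible error, and we split these series dyadically too. We obtain integrals
\[
I=\frac1T\int W(t/T)X^{it}\prod_{i=1}^6D_i(t)\dd t,\qquad D_i(t)=N_i^{-1/2}\sum_nW_i(n/N_i)n^{-ik_it},
\]
with $W,W_i$ flat. By partial integration and Poisson summation, $I$ is negligible unless $\prod N_i^{k_i}\asymp X$ and $N_i\ll T$. Its contribution has size $X(N_1\cdots N_6)^{-1/2}|I|$, which must be at least $X^{11/13-o(1)}$ for some piece.

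Put $E=X^{1/13}$. On a subsequence we have $N_i=E^{\nu_i+o(1)}$ and $T=E^{\tau+o(1)}$, with $1/2\le\tau\le2$. Write
\[
a=\nu_1,\quad b=\nu_2+\nu_3,\quad c=\nu_4+\nu_5,\quad d=\nu_6,\quad y=d-b-1.
\]
Then $a+2b+3c+4d=13$, and the lower bound reads
\begin{equation}\label{eq:big}
|I|\ge E^{a/3-y/6-o(1)}.
\end{equation}

We will contradict this using three tools. First, Poisson summation and stationary phase give, with negligible error,
\begin{equation}\label{eq:dual}
D_i(t)=\Big(\frac{k_it}{2\pi e}\Big)^{-ik_it}\Big(\frac{N_i}T\Big)^{1/2}\sum_lW_i^*\Big(\frac{lN_i}T,\frac tT\Big)l^{ik_it},
\end{equation}
with $W_i^*$ flat. Here we use the fact that stationary phase preserves flatness in the remaining variables \cite[Main Theorem]{kpy}. The variables of a flat function can be separated by Mellin inversion.

Second, let $A(t)=M^{-1/2}\sum_{m\asymp M}a_mm^{ikt}$, with $a_m\la1$ and $k\neq0$ fixed. If $A'$ is another such polynomial, of length $M'$, then \eqref{eq:fi} gives
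\begin{equation}\label{eq:mv}
\frac1T\int_{|t|\ll T}|AA'|^2\dd t\la1+\frac{MM'}T.
\end{equation}
Using the shorter of the two forms of $D_i$, we deduce that $\|D_i\|_4\la1$. Here and below, norms are averages over the range of $t$.

Third, for flat $V$ and $N,|t|\ll T$, Mellin inversion and \eqref{eq:lind} give
\begin{equation}\label{eq:pt}
N^{-1/2}\sum_nV(n/N)n^{-it}\la N^{3/14}+N^{1/2}(1+|t|)^{-1}.
\end{equation}

\emph{Case 1: $y<5a/7$.} By \eqref{eq:pt} for $D_1$, it suffices to show that $\|D_2\cdots D_6\|_1\la E^u$ for some $u<5a/42-y/6$. The right side is positive, so $u=0$ is always acceptable.
\begin{itemize}
\item Suppose that $b<d+1/2$. By \eqref{eq:dual} for $D_6$ and \eqref{eq:mv}, we have $\|D_2D_3D_6\|_2^2\la1+E^{b-d}$. So we may take $u=\max\{0,(b-d)/2\}$, and $(b-d)/2<-y/6$.
\item Suppose that $d<1+b/4$. Apply \eqref{eq:pt} to the shorter of $D_2,D_3$, and use fourth moments for the other four factors. This gives $u=3b/28\le b/8<-y/6$.
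\item Otherwise $b\ge2$ and $d\ge3/2$, so that $c\le1<d$. Then $\|D_4D_5D_6\|_2\la1$, and we may take $u=0$.
\end{itemize}

\emph{Case 2: $y\ge5a/7$.} Let $6\in J\subset\{4,5,6\}$ and $k=\sum_{j\in J}k_j$. Put $L_i=T/N_i$ for $i\in J$, and $L_i=N_i$ otherwise. Insert \eqref{eq:dual} for $i\in J$, and evaluate the integral over $t$ by stationary phase. Up to a negligible error, this gives
\begin{equation}\label{eq:sum}
I\la\frac1{(TL_1\cdots L_6)^{1/2}}\Big|\sum_{l_1,\dots,l_6}\prod_iV_i(l_i/L_i)\,e\Big(C\Big(X\prod_{i\in J}l_i^{k_i}\prod_{i\notin J}l_i^{-k_i}\Big)^{1/k}\Big)\Big|,
\end{equation}
for a constant $C>0$ and certain flat $V_i$. The phase has size $\asymp T$.

Choose $J$ so that $L_4,L_5\la T^{1/2}$. By symmetry we may assume that $L_5\le L_4$. Write $L_5=E^{1-u+o(1)}$, where $u\ge0$. Let $\mathbf l=(l_1,l_2,l_3,l_5,l_6)$, which takes $O(R)$ values, with
\[
R=L_1L_2L_3L_5L_6=TE^{a-y-u+o(1)}.
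\]
The sum over $l_4$ is $L_4^{1/2}g(t_{\mathbf l})$, where $t_{\mathbf l}\asymp T$ is a monomial in $\mathbf l$ and
\[
g(t)=L_4^{-1/2}\sum_lV_4(l/L_4)e\big(t(l/L_4)^{\pm3/k}\big).
\]
By \eqref{eq:rs} we have $\int_{|t|\ll T}(|g|^4+|g'|^4)\dd t\la T$, so that
\[
\sum_{j\ll T}\max_{[j,j+1]}|g|^4\la T.
\]
Let $r(j)$ be the number of $\mathbf l$ with $t_{\mathbf l}\in[j,j+1)$. Positivity of the Fej\'er kernel gives
\[
\sum_jr(j)^2\ll\frac RT\int_{-T}^T|A_1A_2A_3A_5A_6|^2\dd t,
\]
where $A_i=L_i^{-1/2}\sum_lV(l/L_i)l^{-ik_it}$ for a fixed flat $V\ge0$. Since $b+\tau-d=\tau-1-y\le\tau/2$, we have $L_2L_3L_6\la T^{1/2}$. Applying \eqref{eq:mv} to $(A_2A_3)^2$ and $A_6^2$ gives $\|A_2A_3A_6\|_4\la1$, and likewise $\|A_5\|_4\la1$. Using \eqref{eq:pt} for $A_1$, we obtain
\[
\sum_jr(j)^2\la RN_1^{3/7}+R^2/T.
\]
H\"older's inequality bounds $\sum_{\mathbf l}|g(t_{\mathbf l})|$ by $\la R^{1/2}(\sum r(j)^2)^{1/4}T^{1/4}$. Hence
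\[
I\la E^{(10a/7-y-u)/4}+E^{(a-y-u)/2}.
\]
These two exponents fall short of $a/3-y/6$ by
\[
\frac y{12}-\frac a{42}+\frac u4\ge\frac y{20}+\frac u4\qquad\text{and}\qquad\frac y3-\frac a6+\frac u2\ge\frac y{10}+\frac u2.
\]
So \eqref{eq:big} forces $y=u=0$. It follows that $a=0$, $\tau=2$ and $\nu_4=\nu_5=1$, and then that $b=1/2$ and $d=3/2$.

In this last configuration we use \eqref{eq:sum} with $J=\{4,6\}$. Fix $l_1$, which takes $\la1$ values. With $v=l_2l_3$, $l=l_6$, $m=l_4$ and $n=l_5$, Lemma \ref{l:farey} gives $I\la T^{-\delta_0}$. This contradicts \eqref{eq:big}.
\end{proof}

\section{The universal torsor}

The coordinates $x=x_2/x_0$ and $y=x_3/x_0$ identify $U(\QQ)$ with $\QQ\times\QQ^*$. Call $\ee=(\e_1,\dots,\e_7)\in\ZZ_{>0}^6\times\ZZ_{\ne0}$ \emph{admissible} if $\gcd(\e_i,\e_j)=1$ whenever $i\ne j$ are not adjacent in $\Gamma$. We use the same word for $\ee'=(\e_1,\dots,\e_6)$, and all sums run over admissible tuples. Put
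\[
H_0=\e_1^2\e_2^4\e_3^3\e_4^2\e_5^3\e_6,\quad D=\e_2\e_3\e_4\e_5\e_6,\quad Y=\frac{\e_1\e_2^2\e_3\e_5^2}{\e_6},\quad A=\e_3\e_4^2\e_6^3.
\]

\begin{lemma}\label{l:torsor}
The set $U(\QQ)$ is in bijection with the pairs $(\ee,\al)$, where $\ee$ is admissible and $\al\in\ZZ$ satisfies
\begin{equation}\label{eq:al}
\gcd(\al,D)=1,\qquad\gcd(\e_1\al^2+A\e_7,\e_2\e_5)=\e_5.
\end{equation}
The corresponding point is $(x,y)=(\al/D,\e_7/Y)$, and its height is $H_0h(x,y)$.
\end{lemma}

\begin{proof}
This is the parametrisation of \cite[\S4]{bd}, in which the primitive coordinates have $x_0=H_0$, and $\al=\al_2$. The conditions there are \eqref{eq:ut} and $\gcd(\al_1,\e_2\e_6)=\gcd(\al_2,\e_2\e_3\e_4)=1$. Given \eqref{eq:ut}, a prime factor of $\e_6$ divides $\al_1$ if and only if it divides $\al_2$, and $\gcd(\al_2,\e_5)=1$ automatically. Eliminating $\al_1$ gives \eqref{eq:al}.
\end{proof}

Let $\nu(\ee)$ be the number of $\al$ modulo $D$ satisfying \eqref{eq:al}. For a primitive real character $\chi$ of conductor $q\ge1$, put
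\begin{align*}
F_\chi(s,z):={}&q^{-z_5}\prod_{i\in\{2,4,5\}}\zeta(z_i)\prod_{i\in\{1,3,6,7\}}L(z_i,\chi)\\
&\times\prod_{p\mid q}(1-p^{-s})(1-p^{-z_4})\prod_{p\nmid q}G(p^{-1};\mathbf X),
\end{align*}
where $X_i=\chi(p)p^{-z_i}$ for $i\in\{1,3,6,7\}$, and $X_i=p^{-z_i}$ otherwise. Under \eqref{eq:conv} the second line is holomorphic and $O(q^\ep)$. For the trivial character we have $F_1=\GG\prod_i\zeta(z_i)$.

\begin{lemma}\label{l:nu}
If all $\RE z_i>1$, then
\[
\sum_{\ee:\ \pm\e_7>0}\nu(\ee)H_0^{-s}|\e_7/Y|^{-z}=\sum_\chi\chi(\mp1)F_\chi(s,z).
\]
\end{lemma}

\begin{proof}
Write $\nu(\ee)=\e_2\e_3\e_4\e_6\prod_p\nu_p$, where $p^{-v_p(\e_5)}\nu_p$ is the density of the $\al\in\ZZ_p$ that satisfy \eqref{eq:al} at $p$. The summand is then $\prod_p\nu_p\prod_i|\e_i|^{-z_i}$.

The set $I_p=\{i:p\mid\e_i\}$ is empty, a vertex or an edge of $\Gamma$. If $p\nmid D$ then $\nu_p=1$. If $p\mid D$ and $I_p\not\subset\{2,5\}$, the only condition is $p\nmid\al$, and $\nu_p=1-1/p$.

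In the remaining cases $p$ does not divide $\Delta:=-\e_1\e_3\e_6\e_7$. The congruence $\e_1\al^2\equiv-A\e_7\pmod{p^j}$ then has $\rho(p^j)=\sum\chi(\Delta)$ solutions, where $\chi$ runs over the primitive real characters of conductor dividing $p^j$. With $r=v_p(\e_5)$, we find that
\[
\nu_p=\begin{cases}\rho(p^r),&I_p=\{5\},\\ \rho(p^r)-\rho(p^{r+1})/p,&I_p=\{2,5\},\\ 1-1/p-\rho(p)/p,&I_p=\{2\}.\end{cases}
\]
Expand $\prod_p\nu_p$, and collect the terms belonging to one character $\chi$ of conductor $q$. At $p\nmid q$ the three displayed cases contribute $1$, $1-1/p$ and $1-2/p$, so the Euler factor is the first bracket in \eqref{eq:G}. At $p^f\,\|\,q$ with $f\ge1$, only $I_p\subset\{2,5\}$ contributes, and the factor is
\[
\frac{X_5^f-p^{-1}X_2X_5^{f-1}}{(1-X_2)(1-X_5)}=\frac{p^{-fz_5}(1-p^{-s})}{(1-X_2)(1-X_5)}.
\]
All the sums converge absolutely, and the lemma follows.
\end{proof}

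\section{The main argument}

Let $w$ be the weight with parameter $T$. We compare
\[
N(B;w):=\sum_{x\in U(\QQ)}w\Big(\frac{H(x)}B\Big)
\]
with
\[
N_0(B;w):=\sum_{\ee}\nu(\ee)\int_\RR w\Big(\frac{H_0h(x,\e_7/Y)}B\Big)\dd x.
\]
Their difference is evaluated in \S\ref{s:first}. In \S\ref{s:second} we study the series
\[
Z_0(s):=\sum_{\ee}\nu(\ee)H_0^{-s}\int_\RR h(x,\e_7/Y)^{-s}\dd x
\]
associated with $N_0$, and in \S\ref{s:final} we combine the results.

\subsection{The real integrals}

\begin{lemma}\label{l:real}
The double integrals $\Omega_\pm(s,z)$ converge absolutely when all $\RE z_i>0$. In this region, with $\tau=\operatorname{Im}z$ and locally uniformly in the real parts, we have
\begin{equation}\label{eq:Om}
\Omega_\pm(s,z)\ll\frac{|s|}{|s|+|z|}\sum_{k=0}^4\frac1{1+|2\tau-kt|}.
\end{equation}
The function $\Omega(s,2-s)$ continues meromorphically to $3/4<\sigma<5/4$.
\end{lemma}

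\begin{proof}
We have $h\gg1+|x|+|y|x^2$ for $|y|\le1$, and $h\gg|y|(|y|^{1/2}+|x^2+y|)$ for $|y|\ge1$. For $\sigma>1/2$ it follows that
\[
V_\pm(\sigma,y)\ll\begin{cases}y^{-\ep}(1+y^{\sigma-1}),&y\le1,\\y^\ep(y^{1/2-2\sigma}+y^{-3\sigma/2}),&y\ge1.\end{cases}
\]
This gives convergence when $z_2,z_4,z_5,z_6,z_7$ have positive real part.

Substituting $x=\xi e^\lambda$ and $y=e^{2\lambda}$ gives
\[
\Omega_\pm=2\iint f_\xi(\lambda)\dd\lambda\dd\xi,\qquad f_\xi(\lambda)=e^{(2z+1)\lambda}h(\xi e^\lambda,\pm e^{2\lambda})^{-s}.
\]
The function $f_\xi$ is continuous. On each of at most five intervals it is a constant multiple of $e^{u_k\lambda}$, where $u_k=2z+1-ks$ and $0\le k\le4$. Since $\log|f_\xi|$ is Lipschitz, $\sup|f_\xi|\ll\int|f_\xi|$. Each interval therefore contributes $\ll(1+|u_k|)^{-1}\int|f_\xi|$. If $|z|\ge4|s|+4$, we combine the two boundary terms at each break point, using $u_k^{-1}-u_{k'}^{-1}\ll|s|/|z|^2$. Integration over $\xi$ proves \eqref{eq:Om}.

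For the last claim we may suppose that $3/4<\sigma<1$. The range $y\le2$ contributes a holomorphic function. For $y\ge2$ we have $V_+=y^{1/2-2s}\int(1+\xi^2)^{-s}\dd\xi$ and
\begin{align*}
V_-&=2y^{1/2-2s}\int_0^\infty\xi^{-s}\max\{y^{-1/2},|\xi-\xi^{-1}|\}^{-s}\dd\xi\\
&=y^{1/2-2s}\int_\RR|\xi^2-1|^{-s}\dd\xi-\frac{2s}{1-s}y^{-3s/2}+O(y^{-(3\sigma+1)/2}),
\end{align*}
locally uniformly in $s$. The second line follows on taking $\xi-\xi^{-1}$ as the variable near $\xi=1$. Against $y^{1-s}$, the main terms integrate to meromorphic functions and the error term converges.
\end{proof}

\subsection{Estimating $N(B;w)$: first step}\label{s:first}

\begin{lemma}\label{l:first}
There is a constant $c_1$ such that, for $1\le T\le B^{1/2}$,
\[
N(B;w)-N_0(B;w)=c_1\tw(1)B+O(B^{3/4+\ep}T^{1/2}).
\]
The function $Z_{U,H}-Z_0$ continues holomorphically to $\sigma>3/4$, apart from at most a simple pole at $s=1$.
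\end{lemma}

\begin{proof}
Fix $\ee'$, and let $E(\ee')$ be its contribution to $N-N_0$. Put $X=B/H_0$ and $W(x,y)=w(h(x,y)/X)$. We may assume that $X\ge1/2$. Write $n=\e_7$.

We detect the second condition in \eqref{eq:al} by summing $\mu(k)$ over the $k\mid\e_2$ for which $q:=k\e_5$ divides $\e_1\al^2+An$. The other coprimality conditions force $\gcd(k,\e_1\e_3)=1$, so that $\gcd(q,\e_1A)=1$. Given the congruence, $n$ is coprime to $q$ if and only if $\al$ is. We remove the remaining conditions on $\al$ and $n$ by M\"obius inversion over $d\mid D$ and $m\mid\e_1\cdots\e_5$, both coprime to $q$. Then
\[
\al\equiv d\rho\pmod{dq},\qquad n\equiv mc\rho^2\pmod{mq},
\]
where $\rho$ runs over the units modulo $q$, and $c$ is a unit depending on $\ee',k,d,m$. With $\psi(u)=u-\lfloor u\rfloor-1/2$, Euler summation over $\al$ gives
\begin{equation}\label{eq:E}
E(\ee')=\sum_{k,d,m}\mu(k)\mu(d)\mu(m)\sum_\rho\sum_{\substack{n\ne0\\n\equiv mc\rho^2\,(mq)}}\int\psi\Big(\frac{Dx/d-\rho}q\Big)\partial_xW\Big(x,\frac nY\Big)\dd x.
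\end{equation}

Let $M(\ee')$ be the result of replacing the sum over $n$ by $(mq)^{-1}\int\mathrm dn$. The sums over $d$ and $\rho$ now just detect $\gcd(\al,D)=1$. Hence
\begin{equation}\label{eq:M}
M(\ee')=-\frac{Y\vartheta(\ee')}{\e_5}\int w'(u)R_D(uX)\dd u,\qquad\vartheta(\ee'):=\sum_{k,m}\frac{\mu(k)\mu(m)}{km},
\end{equation}
where
\[
R_D(X):=\int_\RR\Big(\sum_{\gcd(\al,D)=1}\mathbf 1_{h(\al/D,y)\le X}-\varphi(D)\int_\RR\mathbf 1_{h(x,y)\le X}\dd x\Big)\dd y.
\]
The integrand is $O(D^\ep)$. We have $|y|\ll h^{2/3}$, as one sees by distinguishing whether or not $x^2\le|y|/2$. Thus $R_D(X)\ll D^\ep X^{2/3}$.

We claim that
\begin{equation}\label{eq:EM}
E(\ee')-M(\ee')\ll B^\ep\min\{XY,\ T(X\e_2\e_5)^{1/2}\}.
\end{equation}
The first bound holds for $E$ and $M$ separately. Indeed, in \eqref{eq:E} we have $0<|n|\le2XY$, each $n$ allows $O(q^\ep)$ values of $\rho$, and the integral is $O(1)$.

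For the second bound we expand $\psi$ in a finite Fourier series, as in \cite[\S3]{bb}. As a function of $r$ modulo $q$, the $j$th Fourier coefficient of $\psi((u-r)/q)$ is $O(1/q)$ for $j=0$, and $O(1/|j|)$ for $1\le|j|\le q/2$. The bound for Gauss sums and M\"obius inversion give
\[
\sum_\rho e\big((j\rho+lc\rho^2)/q\big)\ll q^{1/2+\ep}\gcd(l,q)^{1/2}.
\]
Therefore, uniformly in real $u$ and $v$,
\[
\sum_\rho\psi\Big(\frac{u-\rho}q\Big)\psi\Big(\frac{v-c\rho^2}q\Big)\ll q^{1/2+\ep}.
\]
Restore the term $n=0$ in \eqref{eq:E}, which occurs only for $q=1$, and apply Euler summation over $n$. This gives
\[
E-M\ll B^\ep\Big(1+(\e_2\e_5)^{1/2}\int_\RR\operatorname{Var}_y\big(\partial_xW(x,y)\big)\dd x\Big),
\]
where $\operatorname{Var}_y$ denotes total variation in $y$.

Now $\partial_xW$ is the product of $(h/X)w'(h/X)$ and $\partial_x\log h$. For fixed $x$, both $h$ and $\partial_x\log h$ are monotonic in $y$ on each of $O(1)$ intervals. In particular the first factor has size and variation $O(T)$. The second factor is $O(1)$ always, and $O(1/|x|)$ if $x^2\ge2|y|$. Since $|x|,|y|\le2X$ on the support of $W$, the integral is $O(TX^{1/2})$. This proves \eqref{eq:EM}.

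We take the geometric mean in \eqref{eq:EM} with weights $1/3$ and $2/3$, obtaining
\[
\sum_{\ee'}|E-M|\ll B^{2/3+\ep}T^{2/3}\sum_{\e_i\le2B}\frac1{\e_1\e_2^{5/3}\e_3^{5/3}\e_4^{4/3}\e_5\e_6}\ll B^{3/4+\ep}T^{1/2}.
\]

It remains to sum \eqref{eq:M}. Put $\widehat R_D(s)=\int_1^\infty R_D(X)X^{-s-1}\dd X$. For $\sigma>2/3$ this is holomorphic and $O(D^\ep)$, and by Plancherel's theorem its $L^2$-norm on vertical lines is $O(D^\ep)$. Mellin inversion gives
\[
\sum_{\ee'}M(\ee')=\frac1{2\pi i}\int_{(2)}s\tw(s)B^s\sum_{\ee'}\frac{\vartheta(\ee')\widehat R_D(s)}{\e_1^{2s-1}\e_2^{4s-2}\e_3^{3s-1}\e_4^{2s}\e_5^{3s-1}\e_6^{s+1}}\dd s.
\]
The function $\vartheta$ is a product of bounded local factors. At $p\nmid D$ the factor is $1-1/p$ or $1$, according as $p\mid\e_1$ or not. So for $\sigma>3/4$, the sum over $\e_1$ is $\zeta(2s-1)$ times a holomorphic function of size $O(D^\ep)$. The other sums converge absolutely there. We move the contour to $\sigma=3/4+\ep$, collecting a residue $c_1\tw(1)B$. By Cauchy's inequality, \eqref{eq:w} and \eqref{eq:m4}, the new integral is $O(B^{3/4+\ep}T^{1/2})$.

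Finally, for fixed $w$ we have
\[
\tw(s)\big(Z_{U,H}(s)-Z_0(s)\big)=\int_0^\infty\big(N(B;w)-N_0(B;w)\big)B^{-s-1}\dd B.
\]
By \eqref{eq:w}, $\tw$ has no zero in a given bounded set once $T$ is large. This gives the continuation.
\end{proof}

\subsection{Estimating $N(B;w)$: second step}\label{s:second}

\begin{lemma}\label{l:second}
For $1<\sigma<5/4$ we have $Z_0=Z_6+Z_7+Z^*$, where $Z^*$ is meromorphic for $3/4<\sigma<5/4$. Its only possible singularity with $\sigma\ge5/6$ is a simple pole at $s=1$, with residue $c_2$, say. For $T\le B^{1/6}$ we have
\[
\frac1{2\pi i}\int_{(9/8)}Z^*(s)\tw(s)B^s\dd s=c_2\tw(1)B+O(B^{5/6+\ep}).
\]
\end{lemma}

\begin{proof}
Define
\[
J_c(s):=\sum_\chi\frac1{2\pi i}\int_{\RE z=c}\big(\Omega_-(s,z)+\chi(-1)\Omega_+(s,z)\big)F_\chi(s,z)\dd z.
\]
If $\sigma>1$ and $c>1$ is close enough to $1$, then $Z_0=J_c$, by Mellin inversion for $V_\pm$ and Lemma \ref{l:nu}. We move each contour to $\RE z=9/20$. This is permitted by \eqref{eq:conv}, \eqref{eq:Om} and the convexity bound. Only the trivial character gives poles, at $z_7=1$ and $z_6=1$. Hence $Z_0=Z_7+Z_6+Z^*$, with $Z^*=J_{9/20}$.

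Suppose that $\RE z=9/20$ and $49/60<\sigma<5/4$. Then \eqref{eq:conv} holds, $z_1,z_2,z_3$ have real part greater than $1$, and $\RE z_5>3/2$ and $\RE z_6>1/4$. By \eqref{eq:hb} we have
\begin{equation}\label{eq:Fsum}
\sum_\chi|F_\chi(s,z)|\ll|\zeta(2s-1)|(|s|+|z|)^{3/4+\ep}.
\end{equation}
In view of \eqref{eq:Om}, $Z^*$ is $\zeta(2s-1)$ times a holomorphic function of polynomial growth in this strip.

For $49/60<\sigma<5/6$ we move the contours to $\RE z=1/2$. We cross only the pole of $F_1$ at $z_3=1$, and obtain
\begin{equation}\label{eq:star}
Z^*=Z_3+J_{1/2}.
\end{equation}
For $\RE z=1/2$ and $3/4<\sigma<5/6$, the real parts of $z_1,\dots,z_6$ exceed $1,1,\frac34,\frac12,\frac54,\frac14$, respectively, while $\RE z_3<1$. So \eqref{eq:conv} and \eqref{eq:Fsum} hold again, and $J_{1/2}$ is holomorphic and of polynomial growth there. The function $Z_3$ is meromorphic there by Lemmas \ref{l:euler} and \ref{l:real}. This proves the continuation.

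To estimate the integral, we move it to $\sigma=41/50$ and apply \eqref{eq:star}. On this line $\GG(s,3s-2)$ is bounded by \eqref{eq:conv}, and $\Omega(s,3s-2)\ll|s|^{-1}$. The zeta factors of $Z_3$ are $O(|s|^{0.81+\ep})$ by convexity. Thus $Z_3\ll1$, and its contribution is acceptable.

For $J_{1/2}$ we move on to a fixed line just to the right of $\sigma=3/4$. It suffices to show that on this line
\begin{equation}\label{eq:J}
\int_{-R}^R|J_{1/2}(s)|\dd t\ll R^{3/2+\ep}\qquad(R\ge1),
\end{equation}
since this gives a contribution $O(B^{3/4+\ep}T^{1/2})$. Apply H\"older's inequality to the characters with $q\asymp Q$, using \eqref{eq:hb} for $L(z_3,\chi)$ and $L(z_6,\chi)$. For $|t|\le R$, their contribution to $J_{1/2}$ is
\[
\ll Q^{-1/2-\ep}R^{1/2+\ep}\int_\RR\varpi(t,\tau)|\zeta(2s-1)|\Big(\sum_{q\asymp Q}|L(\tfrac12+i\tau,\chi)|^2\Big)^{1/2}\dd\tau,
\]
where $\varpi=(1+|\tau|/R)^{-1/3}\sum_{k=0}^4(1+|2\tau-kt|)^{-1}$. We have
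\[
\int_\RR\varpi\dd\tau\ll R^\ep,\qquad\int_{-R}^R\varpi\dd t\ll\frac{R^{1+\ep}}{(1+|\tau|)(1+|\tau|/R)^{1/3}}.
\]
By Cauchy's inequality for the measure $\varpi\dd t\dd\tau$, together with \eqref{eq:m4} and \eqref{eq:jut}, the double integral is $O(Q^{1/2+\ep/2}R^{1+\ep})$. The trivial character is handled in the same way, using the convexity bound and \eqref{eq:m4}. Summing over dyadic $Q$ proves \eqref{eq:J}.
\end{proof}

\subsection{The final step}\label{s:final}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $T=B^{1/6}$. Lemmas \ref{l:first} and \ref{l:second} give
\[
N(B;w)=\frac1{2\pi i}\int_{(9/8)}\big(Z_6(s)+Z_7(s)\big)\tw(s)B^s\dd s+(c_1+c_2)\tw(1)B+O(B^{5/6+\ep}).
\]

We have $Z_7(s)=\mathcal Z(s)\Omega(s,1)\GG(s,1)$. By Lemmas \ref{l:factor} and \ref{l:real}, the product of the last two factors is $\int_{u\ge1}u^{-s}\dd\mu(u)$ for a signed measure $\mu$, with absolute convergence for $\sigma>5/6$. The contribution of $Z_7$ is therefore
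\[
-\iint w'(v)\sum_{n\le vB/u}a(n)\dd v\dd\mu(u)=\Res_{s=1}Z_7(s)\tw(s)B^s+O(B^\theta),
\]
where $\theta>5/6$ is the exponent in Lemma \ref{l:div}. If $\Theta\le5/7$ we may take $\theta=11/13-\delta$. Otherwise $6/7<(7+\Theta)/9$. In both cases the error is acceptable.

For $Z_6$ we move the contour to $\sigma=(7+\Theta)/9+\ep$, chosen to avoid $11/13$. By Lemma \ref{l:factor} we cross the pole at $1$, and the pole at $11/13$ if it lies to the right of this line. If it does not, then $\kappa B^{11/13}$ is absorbed by the error term.

On the new line $\Omega(s,2-s)\ll|s|^{-1}$, the factors $\mathcal H(s)$ and $\zeta(2-s)$ are bounded, and the reciprocal zeta factors are $O(|s|^\ep)$ by \eqref{eq:lind}. For $|t|\asymp R$ we use $\zeta(6s-5)\ll R^{1/2}$. We apply \eqref{eq:m4} to $\zeta(3s-2)$, $\zeta(4s-3)$ and $\zeta(5s-4)$, and \eqref{eq:m8} to $\zeta(2s-1)$ and $\zeta(13s-10)$. Since $\sigma>5/6$, H\"older's inequality gives
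\[
\int_{|t|\asymp R}|Z_6(s)|\dd t\ll R^{1/2+1/6+1/3+\ep}=R^{1+\ep}.
\]
The integral along the new line is thus $O(B^{(7+\Theta)/9+\ep})$.

By \eqref{eq:w}, replacing $\tw(s)$ by $1/s$ in the residues costs $O(B^{5/6+\ep})$. So $N(B;w)$ satisfies \eqref{eq:main}, with
\[
BP(\log B)=\Res_{s=1}\frac{Z_{U,H}(s)B^s}s.
\]
The leading coefficient of $P$ was computed in \S\ref{s:const}. Since
\[
N(B/(1+1/T);w)\le N_{U,H}(B)\le N(B;w),
\]
the estimate \eqref{eq:main} follows.

Suppose now that \eqref{eq:lower} is false. Then for some $\kappa'<\kappa$, the function
\[
f(B)=\kappa'B^{11/13}+BP(\log B)-N_{U,H}(B)
\]
is eventually non-negative. As $\zeta$ has no positive real zero, Lemmas \ref{l:factor}, \ref{l:first} and \ref{l:second} show that $\int_1^\infty f(B)B^{-s-1}\dd B$ continues holomorphically along the real half-line $s>11/13$. By Landau's theorem the integral converges there, so it is bounded below as $s$ decreases to $11/13$. But it equals $(\kappa'-\kappa)/(s-11/13)+O(1)$, which is a contradiction.
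\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
By Lemmas \ref{l:euler}, \ref{l:real}, \ref{l:first} and \ref{l:second}, we can write
\[
Z_{U,H}(s)=f_1(s)+f_2(s)\GG(s,2-s),
\]
where $f_1$ and $f_2$ are meromorphic for $3/4<\sigma<5/4$, and $f_2$ is not identically zero. Lemma \ref{l:euler} now gives the continuation to $\sigma>7/9$. If $Z_{U,H}$ extended meromorphically to a neighbourhood of a point with $\sigma=7/9$, then so would $\GG(s,2-s)$. Its zeros accumulate at that point, so it would vanish identically. This is impossible, since $\GG(1,1)>0$.
\end{proof}

\end{document}
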